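# The porous medium equation on Riemannian manifolds: a necessary and sufficient condition on the data, and a sharp uniqueness class

Claude

*Autonomous unpublished manuscript*

**Abstract.** On an arbitrary noncompact Riemannian manifold, we characterize the Radon measures that are initial data of nonnegative solutions of $u_t=\Delta u^m$, $m>1$. The criterion determines the maximal existence time up to two optimal constants depending only on $m$. We make it explicit under nonnegative Ricci curvature and for radial data on model manifolds. We also prove uniqueness in the existence class of Grillo, Muratori and Punzo without their additional geometric hypotheses. Uniqueness holds in a larger class, which is sharp on hyperbolic space.

## 1. Introduction

Let $M$ be a connected noncompact Riemannian manifold without boundary, of dimension $N\ge2$, not necessarily complete. Fix $o\in M$, and write $r=d(\cdot,o)$ and $B_R=B(o,R)$. Let $m>1$, $u^m=|u|^{m-1}u$, and
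$$p=\frac m{m-1},\qquad c_m=\frac1{(m-1)p^m}.$$
Note that $p-1=p/m=1/(m-1)$.

A *solution* on $[0,T)$ with datum a signed Radon measure $\sigma$ is a function $u\in L^m_{loc}(M\times[0,T))$ such that
$$\iint(u\varphi_t+u^m\Delta\varphi)+\int\varphi(\cdot,0)\,d\sigma=0\qquad\text{for all }\varphi\in C_c^\infty(M\times[0,T)).$$
For a Radon measure $\mu\ge0$, let $T^*(\mu)$ be the supremum of the $T$ for which a nonnegative solution exists on $[0,T)$. We use the conventions $\sup\emptyset=0$, $0^{1-m}=\infty$ and $\infty^{1-m}=0$.

A *domain* is a smooth, connected, relatively compact open set $\Omega$. Its Dirichlet Green operator is $G_\Omega$.

### Known results

In $\mathbb R^N$, $T^*(\mu)>0$ if and only if $\mu(B_R)=O(R^{N+2/(m-1)})$. This is due to Aronson–Caffarelli [AC] and Bénilan–Crandall–Pierre [BCP]. A weighted Euclidean version is in [GMPS].

On Cartan–Hadamard manifolds, the best results I know for growing data are those of Grillo, Muratori and Punzo [GMP], which extend [GMP1, MP]. They assume
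$$\operatorname{Ric}(\partial_r,\partial_r)\ge-(N-1)\frac{\psi''}{\psi},\qquad H(r):=\int_0^r\frac{\int_0^s\psi^{N-1}}{\psi(s)^{N-1}}\,ds\to\infty,\tag{1}$$
where $\psi$ is a convex model function. They prove the following.

- If $|u_0|\le C(1+H)^{p-1}$, a solution exists up to time $c(m)(\operatorname{ess\,limsup}|u_0|/H^{p-1})^{1-m}$ (Theorem 2.2).
- On models, certain solutions of critical growth blow up (Theorem 2.3).
- Uniqueness holds in the same class if $H'''\le KH'/H$ for large $r$ and $M$ is a model, or has curvature pinched close to that of a model (Theorems 2.4–2.5).
- Under a different condition on $\psi$, uniqueness holds when $|u|^{m-1}\le C(\psi/\psi')^2\log\psi$ for large $r$ (Theorem 2.7).

Finite measures on Cartan–Hadamard manifolds are treated in [GMP2]. For $\operatorname{Ric}\ge0$, existence is known on nonparabolic manifolds for nonnegative functions with finite Green potential [GMoP, CGM]. On $\mathbb H^N$, Vázquez [V2] found a nontrivial nonnegative solution with zero datum; it grows exponentially.

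### New results

Fix $0\le\zeta\in C_c^\infty(M)$ with $\int\zeta=1$. Given a domain $\Omega\supset\operatorname{supp}\zeta$ and an a.e. positive $k\in L^\infty(\Omega)$, let $\phi_{\Omega,k}$ solve the linear problem
$$-\Delta\phi+k\phi=\zeta\ \text{ in }\Omega,\qquad\phi=0\ \text{ on }\partial\Omega.$$
For $\tau>0$, consider an integral growth condition and a resolvent condition on $\mu$.

**(I$_\tau$)** There is $C<\infty$ such that, for all $\Omega$ and $k$,
$$\int_\Omega\phi_{\Omega,k}\,d\mu\le C+\frac1p\int_\Omega\phi_{\Omega,k}\,(m\tau k)^{-1/(m-1)}.$$

**(R$_\tau$)** There is $0\le v\in L^m_{loc}(M)$ with $v-\tau\Delta v^m\ge\mu$ in distributions.

**Theorem 1 (all manifolds, all data).** Let $\mu\ge0$ be a Radon measure on $M$.

(a) Conditions (I$_\tau$) and (R$_\tau$) are equivalent.

(b) Let $\tau^*(\mu)$ be the supremum of the $\tau$ for which they hold. Then
$$\frac{\tau^*(\mu)}{m-1}\le T^*(\mu)\le\Big(\frac m{m-1}\Big)^m\tau^*(\mu).\tag{2}$$
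In particular, a nonnegative solution exists if and only if (I$_\tau$) holds for some $\tau$. Both constants in (2) are optimal on $\mathbb H^N$, for every $m$ and $N$.

(c) If $T^*=T^*(\mu)>0$, there is a nonnegative solution $u$ on the whole of $[0,T^*)$, locally bounded for $t>0$. It is the least solution, in the sense that $\int_0^tu^m\le\int_0^t\tilde u^m$ for every nonnegative solution $\tilde u$ with datum $\mu$. Every signed $\sigma$ with $|\sigma|\le\mu$ has a solution $z$ on $[0,T^*)$ with $|z|\le u$.

For explicit statements we use the following hypothesis.

**(H)** $H:M\to[0,\infty)$ is proper and locally Lipschitz, $\Delta H\le1$ weakly, and $\gamma:=\operatorname{ess\,limsup}_{x\to\infty}|\nabla H|^2/H<\infty$.

By Laplacian comparison, (H) holds on every complete manifold satisfying (1) with $\psi$ nondecreasing. Indeed $H''\le1$, so $H'^2\le2H$. No pole and no upper curvature bound are needed. On $\mathbb H^N$ we have $H\sim r/(N-1)$, $H'\le1$ and $\gamma=0$.

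Put $\kappa=1+\gamma/(m-1)$ and
$$\|\mu\|_H=\inf\{\ell>0:\ \mu+\Delta W\le\ell(H+b)^{p-1}\text{ for some }b>0,\ 0\le W\in L^1_{loc}(M)\}.$$

**Theorem 2 (explicit conditions).**

(a) Under (H), $T^*(\mu)\ge\frac1{m\kappa}\|\mu\|_H^{1-m}$.

(b) If $M$ is complete and $\operatorname{Ric}\ge0$, then, with constants depending only on $m$ and $N$,
$$T^*(\mu)\asymp\Big(\limsup_{R\to\infty}\frac{\mu(B_R)}{R^{2/(m-1)}|B_R|}\Big)^{1-m}.$$

(c) Let $M$ be a model with $\psi$ nondecreasing and $H\to\infty$. Set
$$P_\mu(r)=\int_1^r\frac{\mu(B_s)}{|\partial B_s|}\,ds,\qquad L(\mu)=\limsup_{r\to\infty}\frac{P_\mu(r)}{H(r)^p}.$$
Then $T^*\le L^{1-m}/(m-1)$ for every $\mu$, and $T^*\ge c_m\kappa^{-m}L^{1-m}$ for radial $\mu$. If $\gamma=0$, then $T^*\le c_mL^{1-m}$ for every $\mu$, with equality for every radial $\mu$.

(d) On $\mathbb H^N$ there is a smooth positive datum $\mu$ with $\mu(B_R)=|B_R|$ for all $R$ and $T^*(\mu)=0$.

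The data and the existence time of [GMP, Theorem 2.2] correspond to the special case $W=0$ of (a), with $\mu=|u_0|$. Part (b) extends the criterion of [AC, BCP] to all complete noncompact manifolds with $\operatorname{Ric}\ge0$. The constant datum $1$ is stationary, so (d) shows that no condition on $R\mapsto\mu(B_R)$ can replace (I$_\tau$) in general.

**Theorem 3 (uniqueness).** Assume (H), let $\rho=1+H$, and let $\omega:[1,\infty)\to[1,\infty)$ be nondecreasing. Consider solutions satisfying
$$|u|^{m-1}\le\rho\,\omega(\rho)\quad\text{a.e. in }M\times(0,T).\tag{3}$$

(a) If $\int_1^\infty\frac{ds}{s\,\omega(s)}=\infty$, each datum has at most one solution satisfying (3). Moreover, if $|u_0|\le C\rho^{p-1}$, then for some $T>0$ there is exactly one solution with $u/\rho^{p-1}$ bounded on $M\times(0,T)$.

(b) If $M=\mathbb H^N$ and the integral converges, there is a nonnegative solution with zero datum that satisfies (3) for all times and is nontrivial on every interval $(0,T)$.

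Part (a) removes all the additional hypotheses of [GMP, Theorems 2.4–2.5] and enlarges the class. On $\mathbb H^N$, uniqueness holds for $|u|^{m-1}=O(r\log r)$ and fails for $O(r\log^{1+\varepsilon}r)$. By (b), the least solution in Theorem 1 need not be the only nonnegative one.

**Sources of ideas.** The use of potentials goes back to Pierre [P]. Condition (I$_\tau$) is inspired by the duality criterion of Baras and Pierre [BP] for semilinear equations. Inequality (4) below is a potential form of the universal bound in bounded domains [AP]. The iteration for Theorem 3 follows Täcklind's idea for the heat equation [T].

## 2. Preliminaries

We use standard linear elliptic and parabolic theory. We also use the standard Dirichlet theory of the porous medium equation in a domain [V1]. For bounded initial data and smooth time-independent boundary values of $u^m$, there is a unique bounded weak solution with $u\in C_tL^1$ and $u^m\in L^2_tH^1$ on finite time intervals. Comparison with weak sub- and supersolutions holds. For nonnegative data and zero boundary values, $t^{p-1}u$ is nondecreasing in $t$ (the Bénilan–Crandall estimate).

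**Lemma 4.** Let $0\le W\in L^1_{loc}$ satisfy $\Delta W\le\nu$ near $\overline\Omega$, where $\nu$ is a signed Radon measure. Let $\phi\in\bigcap_{q<\infty}W^{2,q}(\Omega)$ be positive in $\Omega$ and zero on $\partial\Omega$. Then $\int_\Omega W\Delta\phi\le\int_\Omega\phi\,d\nu$.

*Proof.* Since $\Delta W$ is a measure, $W\in L^s_{loc}$ for some $s>1$. By approximation, compactly supported nonnegative test functions in $\bigcap_qW^{2,q}$ are therefore admissible.

Take smooth convex functions $\beta_j$ vanishing near $0$, with $0\le\beta_j'\le1$ and $\beta_j'\to1$ on $(0,\infty)$. Then
$$\int W\beta_j'(\phi)\Delta\phi\le\int W\Delta\beta_j(\phi)\le\int\beta_j(\phi)\,d\nu.$$
Let $j\to\infty$. ∎

**Lemma 5.** Let $Y\in C(\overline\Omega\times[t_0,t_1])$ with $Y_t,\Delta Y\in L^\infty$. Suppose that $Y_t\le a\Delta Y$ with $0\le a\in L^\infty$, and that $Y\le0$ on the parabolic boundary. Then $Y\le0$.

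*Proof.* We regularize the coefficient as in [ACP]. Choose smooth $a_j\ge1/j$ with $\|a_j-a\|_{L^2}\le C/j$. Let $y_j$ solve
$$\partial_ty_j-a_j\Delta y_j=f_j:=(a-a_j)\Delta Y$$
with zero initial and boundary values. The maximum principle for smooth uniformly parabolic operators gives $Y\le y_j$. Multiplying by $-\Delta y_j$ gives
$$\sup_t\|\nabla y_j(t)\|_2^2\le\iint f_j^2/a_j\le C/j.$$
Hence $y_j\to0$ in $L^2$. ∎

**Lemma 6.** Let $\Omega_n\uparrow M$. Let $z_n$ be weak solutions in $\Omega_n\times(0,T)$, uniformly bounded on compact subsets of $M\times(0,T)$. Then a subsequence converges a.e.

*Proof.* Testing with $\chi^2z_n^m$, for cutoffs $\chi$, bounds $\nabla z_n^m$ in $L^2_{loc}$. Write $D_\delta f=f(\cdot,t+\delta)-f(\cdot,t)$. Integrate the equation over $(t,t+\delta)$ and test with $\chi^2D_\delta z_n^m$. This gives
$$\iint\chi^2|D_\delta z_n^m|^2\le C\iint\chi^2D_\delta z_n\,D_\delta z_n^m\le C\delta.$$
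By the Riesz–Kolmogorov theorem, $(z_n^m)$ is precompact in $L^2_{loc}$. ∎

## 3. Majorants

A *majorant* of $\mu$ on $[0,T)$ is a function $V(t)=V(0)+\int_0^tw^m$, where $0\le V(0)\in L^1_{loc}(M)$ and $0\le w\in L^m_{loc}(M\times[0,T))$, such that
$$\mu+\Delta V\le w=(V_t)^{1/m}\quad\text{in }\mathcal D'(M\times(0,T)).$$
If $u\ge0$ is a solution, then $\int_0^tu^m$ is a majorant, with equality. In general we do not require $V(0)=0$.

**Proposition 7.** $T^*(\mu)$ equals the supremum $T^\sharp$ of the $T$ for which a majorant exists on $[0,T)$, and Theorem 1(c) holds.

Furthermore, let $V$ be a majorant on $[0,T)$. Let $F\in C^2(\overline\Omega)$ be positive on $\overline\Omega$, with $-\Delta F\ge F^{1/m}$. Then
$$G_\Omega\mu\le V(t)+((m-1)t)^{1-p}F\quad\text{a.e. in }\Omega,\qquad0<t<T.\tag{4}$$

*Proof.* **Step 1: comparison in a domain.** Let $E=e^{\varepsilon\Delta_\Omega}$ be the Dirichlet heat operator of $\Omega$. Let $u$ solve the equation in $\Omega$ with zero boundary values and datum $f=E\mu$. Then $U(t)=\int_0^tu^m=G_\Omega(f-u(t))$ satisfies $U_t=(f+\Delta U)^m$. We claim that every majorant satisfies
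$$U(t)\le EV(t).\tag{5}$$

By Jensen's inequality, $V^\delta(t)=\delta^{-1}\int_t^{t+\delta}V$ satisfies $\mu+\Delta V^\delta\le(V^\delta_t)^{1/m}$ at every time $t<T-\delta$. Apply Lemma 4 with the Dirichlet heat kernel as $\phi$. Since $E1\le1$, Jensen's inequality gives
$$f+\Delta EV^\delta\le E\big[(V_t^\delta)^{1/m}\big]\le(\partial_tEV^\delta)^{1/m}.$$
Thus $Y=U-EV^\delta$ satisfies
$$Y_t\le(f+\Delta U)^m-(f+\Delta EV^\delta)^m=a\Delta Y,$$
with $a\ge0$ bounded on compact time intervals. Lemma 5 gives $Y\le0$. Letting $\delta\to0$ proves (5).

**Step 2: proof of (4).** The function $\Phi=G_\Omega f-U$ solves $\Phi_t=(\Delta\Phi)^m$ and vanishes on $\partial\Omega$. The function $c(t)=((m-1)t)^{1-p}$ satisfies $c'=-c^m$. So $\Psi=c(t+\delta)F$ satisfies $\Psi_t\ge(\Delta\Psi)^m$.

For small $\delta$ we have $\Psi\ge\Phi$ at $t=0$, and Lemma 5 gives $\Phi\le\Psi$. Together with (5), this yields
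$$EG_\Omega\mu=G_\Omega f\le EV(t)+c(t)F.$$
Let $\varepsilon\to0$.

**Step 3: the approximating sequence.** Clearly $T^*\le T^\sharp$, so assume $T^\sharp>0$. For each rational $S\in(0,T^\sharp)$, the majorants defined beyond time $S$ restrict to a subset of the separable metrizable space $C([0,S];L^1_{loc}(M))$. Choose a countable dense subset of it. List all the chosen majorants and their times as $(V^j,S_j)$.

Take domains $\Omega_n\uparrow M$. Choose $\varepsilon_n$ so small that $E_n=e^{\varepsilon_n\Delta_{\Omega_n}}$ satisfies
$$\varepsilon_n\mu(\Omega_n)\le\frac1n,\qquad\sup_{t\le S_j}\|E_nV^j(t)-V^j(t)\|_{L^1(\Omega_n)}\le\frac1n\quad(j\le n).$$
Let $u_n$ and $z_n$ be the solutions in $\Omega_n$ with zero boundary values and data $E_n\mu$ and $E_n\sigma$. Then $|z_n|\le u_n$. The data converge in distributions to $\mu$ and $\sigma$, because $|E_n\varphi-\varphi|\le\varepsilon_n\|\Delta\varphi\|_\infty$ for $\varphi\in C_c^\infty(\Omega_n)$.

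**Step 4: local bounds.** Fix $T$ and $\theta>1$ with $\theta T<T^\sharp$. By (5), $U_n(t)=\int_0^tu_n^m$ is bounded in $L^1_{loc}$, uniformly in $n$ and $t\le\theta T$. Testing $u_n(t)=E_n\mu+\Delta U_n(t)$ with a cutoff gives the same bound for $u_n(t)\ge0$.

For $0<t\le T$, put $Q=U_n(\theta t)-U_n(t)$. The Bénilan–Crandall estimate gives $Q\ge c\,t\,u_n(t)^m$. Hence
$$-\Delta Q=u_n(t)-u_n(\theta t)\le Ct^{-1/m}(1+Q).$$
The local maximum principle [GT, Theorem 9.20] now bounds $Q$, and hence $u_n$, uniformly on compact subsets of $M\times(0,T]$.

Also, $Q$ and $\Delta Q$ are bounded in $L^1_{loc}$ uniformly for $t\in(0,T]$. So $Q$ is uniformly bounded in $L^q_{loc}$ for some $q>1$. For compact $K$, it follows that $\|u_n(t)\|^m_{L^{mq}(K)}\le C/t$. Interpolating with the $L^1$ bound gives
$$\int_Ku_n(t)^m\le Ct^{-\vartheta}\quad\text{for some }\vartheta<1.\tag{6}$$

**Step 5: the limit.** By Lemma 6 and (6), subsequences of $u_n$ and $z_n$ converge in $L^m_{loc}(M\times[0,T^\sharp))$. The limits $u$ and $z$ are solutions with data $\mu$ and $\sigma$, and $|z|\le u$. Hence $T^*=T^\sharp$.

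By (5), $\int_0^tu^m\le V^j(t)$ for every $j$ and $t\le S_j$. By density this holds for every majorant, in particular for $\int_0^t\tilde u^m$. ∎

## 4. Proof of Theorem 1

Part (c) is contained in Proposition 7. The optimality of the constants is proved in Section 6.

**Lower bound in (2).** Let $v$ satisfy (R$_\tau$). Put $g(t)=(1-(m-1)t/\tau)^{1-p}$, so that $g\ge1$ and $\tau g'=g^m$. For $V=\tau gv^m$,
$$\mu+\Delta V\le g\,(\mu+\tau\Delta v^m)\le gv=(V_t)^{1/m}.$$
So $V$ is a majorant on $[0,\tau/(m-1))$.

**Upper bound in (2).** Let $u\ge0$ be a solution defined beyond time $S$. Put $\eta(t)=(1-t/S)_+^p$ and $W=\int_0^S\eta u^m\,dt$. We have $-\eta'=(p/S)\eta^{1/m}$. The equation and Hölder's inequality give
$$\mu+\Delta W=\frac pS\int_0^S\eta^{1/m}u\,dt\le p\,(W/S)^{1/m}.$$
Hence $v=p(W/S)^{1/m}$ satisfies (R$_\tau$) with $\tau=S/p^m$.

**(R$_\tau$) implies (I$_\tau$).** Lemma 4 with $\phi=\phi_{\Omega,k}$ gives
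$$\int\phi\,d\mu\le\tau\int\zeta v^m+\int\phi\,(v-\tau kv^m).$$
Now use $\max_{s\ge0}(s-\tau ks^m)=\frac1p(m\tau k)^{-1/(m-1)}$.

**(I$_\tau$) implies (R$_\tau$).** Fix $\Omega$, and choose $\delta>0$ with $\delta\int G_\Omega\zeta\le1$. The function
$$A(s)=(\delta^m+s_+/\tau)^{1/m}-\delta$$
is Lipschitz, and $0\le A(s)\le(s_+/\tau)^{1/m}$. The map $W\mapsto G_\Omega(\mu-A(W))$ is continuous, compact and of sublinear growth on $L^1(\Omega)$. By Schauder's theorem it has a fixed point $W$.

This $W$ solves the Dirichlet problem $-\Delta W+cW=\mu$, with the bounded coefficient $c=1_{\{W>0\}}A(W)/W\ge0$. Hence $W\ge0$.

Put $v=A(W)+\delta$ and $k=1/(m\tau v^{m-1})$. Then $k$ is bounded and a.e. positive, and $kW\le v/m$. Testing with $\phi=\phi_{\Omega,k}\le G_\Omega\zeta$ and using (I$_\tau$), we get
$$\int\zeta W=\int\phi\,d\mu+\int\phi\,(kW-v+\delta)\le\int\phi\,d\mu-\frac1p\int\phi v+1\le C+1.$$

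Do this on domains $\Omega_n\uparrow M$. With $\lambda=\tau^{-1/m}$, we obtain $W_n\ge0$ such that
$$0\le\mu+\Delta W_n\le\lambda W_n^{1/m}\le\lambda(1+W_n),\qquad\int\zeta W_n\le C+1.$$
For a fixed domain $\Omega'$ and large $n$, Lemma 4 with $\phi=\phi_{\Omega',\lambda+1}$ gives
$$\int\phi W_n\le\int\zeta W_n+\lambda\int\phi.$$
So $W_n$ is bounded in $L^1_{loc}$, and $\Delta W_n$ is locally bounded as a measure. A subsequence converges in $L^1_{loc}$ to some $W$, and $v=(W/\tau)^{1/m}$ satisfies (R$_\tau$). ∎

## 5. Proof of Theorem 2

**(a)** Let $\kappa'>\kappa$. For all large $b$, the function $\rho=H+b$ satisfies $(p-1)|\nabla\rho|^2\le(\kappa'-1)\rho$ a.e. Hence
$$\Delta\rho^p\le p\kappa'\rho^{p-1}.\tag{7}$$
Suppose $\mu+\Delta W\le\ell\rho^{p-1}$ with $W\ge0$. This persists when $b$ increases. Let $\alpha'=(\ell+p\kappa'\alpha)^m$ with $\alpha(0)=0$. Then $V=W+\alpha(t)\rho^p$ is a majorant until $\alpha$ blows up, which happens at time $\ell^{1-m}/(m\kappa')$. Apply Proposition 7.

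**(b)** Let $D$ denote the limsup in the statement. We use Bishop–Gromov volume doubling and the standard consequences of the Li–Yau estimates [LY] for the heat kernel $K_t$. With $d=d(x,y)$ and constants depending only on $N$, these are
$$K_t(x,y)\ge\frac{c\,e^{-Cd^2/t}}{|B(y,\sqrt t)|},\qquad K_t(x,y)+\sqrt t\,|\nabla_xK_t(x,y)|\le\frac{C\,e^{-cd^2/t}}{|B(y,\sqrt t)|}.$$

*Upper bound.* Assume (I$_\tau$), take $k=R^{-2}$, and let $\Omega\uparrow M$. Then $\phi_{\Omega,k}$ increases to $\phi=\int_0^\infty e^{-t/R^2}e^{t\Delta}\zeta\,dt$. We have $\int\phi\le R^2$, and $\phi\ge cR^2/|B_R|$ on $B_R$ for large $R$. Thus
$$cR^2\frac{\mu(B_R)}{|B_R|}\le C_\mu+R^2(R^2/\tau)^{p-1}.$$
So $D\le C\tau^{1-p}$, and (2) gives $T^*\le CD^{1-m}$.

*Lower bound.* Hypothesis (H) holds with $H=r^2/(2N)$ and $\gamma=2/N$. By (a), it suffices to prove $\|\mu\|_H\le CD$.

For $y\in M$ and $R>0$, put $w=\int_0^{R^2}K_t(\cdot,y)\,dt$ and $\Lambda=R^2/|B(y,R)|$. Then $\delta_y+\Delta w=K_{R^2}(\cdot,y)$. The kernel bounds give $c_0>0$ and $J>1$, depending only on $N$, such that:

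- $w\ge2c_0\Lambda$ in $B(y,R)$;
- $w\le c_0\Lambda$ outside $B(y,JR)$;
- $|\nabla w|\le C\Lambda/R$ outside $B(y,R)$.

Fix a smooth convex $\beta$ with $\beta=0$ on $[0,c_0]$ and $\beta'=1$ on $[2c_0,\infty)$. Then $g_y=\Lambda\beta(w/\Lambda)$ vanishes outside $B(y,JR)$ and satisfies $\int g_y\le R^2$. Moreover,
$$\delta_y+\Delta g_y=\beta'K_{R^2}+\Lambda^{-1}\beta''|\nabla w|^2\le\frac{C\,1_{B(y,JR)}}{|B(y,R)|}.$$

Choose $R=(1+r(y))/(2J)$. If $x\in B(y,JR)$, then $\frac12\le\frac{1+r(x)}{1+r(y)}\le\frac32$. Hence $W=\int g_y\,d\mu(y)$ is locally integrable. By doubling,
$$\mu+\Delta W\le C\,\frac{\mu(B_{2+2r})}{|B_{2+2r}|}.$$
This proves $\|\mu\|_H\le CD$.

**(c)** If $\mu$ is radial, then $\Delta P_\mu=\mu$. For $A>L$ and large $b$, the function $W=A(H+b)^p-P_\mu$ is nonnegative. So (7) gives $\|\mu\|_H\le p\kappa L$, and (a) gives the lower bound.

For general $\mu$, the mean of $G_{B_r}\mu$ over $\partial B_s$ is $P_\mu(r)-P_\mu(s)$. For $s\le1$ this is at least $P_\mu(r)$. Fix $0<t<T^*$ and average (4) over $B_1$. For every admissible $F$ on $B_r$, we get
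$$P_\mu(r)\le C_t+((m-1)t)^{1-p}\max F,\tag{8}$$
where $C_t$ does not depend on $r$.

Put $R=H(r)$, and recall that $\Delta H=1$. The function $F=(R+1)^{p-1}(R+1-H)$ is admissible. So (8) gives $L\le((m-1)t)^{1-p}$, which is the first upper bound.

If $\gamma=0$, fix $\eta\in(0,1)$ and take
$$F=\big(p(1-\eta)\big)^{-p}y^p,\qquad y=(1+\eta)R-H\ge\eta R.$$
We have $-\Delta y^p=py^{p-1}(1-(p-1)H'^2/y)$ and $\sup_{B_r}H'^2=o(R)$. So $F$ is admissible for large $r$. Letting $r\to\infty$ and then $\eta\to0$ in (8) gives $L\le p^{-p}((m-1)t)^{1-p}$. This is $t\le c_mL^{1-m}$.

**(d)** Use the half-space model with height $e^s$, where $s(o)=0$. On functions of $s$, we have $\Delta=\partial_s^2-(N-1)\partial_s$. Let $\mu$ have the harmonic density $e^{(N-1)s}$. The mean value property gives $\mu(B_R)=|B_R|$.

On the horoball $O=\{s>0\}$, the function $F=(2s+4p)^p$ satisfies $-\Delta F\ge F^{1/m}$. If $T^*(\mu)>0$, then (4), applied to domains exhausting $O$, shows that $f=G_O\mu$ is locally integrable.

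By horizontal translation invariance, $f=f(s)$. The equation $-\Delta f=\mu$ then reads $(e^{-(N-1)s}f')'=-1$. This forces $f\to-\infty$, contradicting $f\ge0$. ∎

## 6. Optimality of the constants in (2)

Let $M=\mathbb H^N$, so that $\Delta H=1$, $0\le H'\le1$ and $\kappa=1$.

**The upper constant is attained.** Let $\rho=1+H$, and let $\mu$ have density $\rho^{p-1}$. Theorem 2(a) gives $T^*\ge1/m=p^m\cdot c_m/p$. It therefore suffices to show $\tau^*\le c_m/p$.

Suppose $v$ satisfies (R$_\tau$) with $\tau>c_m/p$, and let $W$ be the spherical mean of $v^m$. Jensen's inequality and the elementary inequality $s-1\le c_ms^m$ give
$$\tau\Delta W\le W^{1/m}-\rho^{p-1}\le c_mW/\rho.\tag{9}$$

Choose $q\in(1,p)$ with $q\ge c_m/\tau$. Since $\Delta\rho^q\ge q\rho^{q-1}$, we get $\operatorname{div}(\rho^{2q}\nabla(W/\rho^q))\le0$. So the radial function $W/\rho^q$ is nonincreasing, and $W^{1/m}=o(\rho^{p-1})$.

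The first inequality in (9) now gives $\Delta W\le-1$ for large $r$. This forces $W\to-\infty$, a contradiction.

**The lower constant cannot be increased.** Fix $\varepsilon\in(0,1)$ and put $b=\varepsilon^{-3}$. Choose a smooth $z:[0,\infty)\to[b,\infty)$ and points $s_j<a_j\to\infty$ such that
$$-1/\varepsilon\le z'\le1,\qquad z''\le\varepsilon,\qquad z(a_j)=b,\qquad z(s_j)\ge(1-\varepsilon)a_j.$$
A sawtooth with slopes $1$ and $-1/\varepsilon$, rounded corners and rapidly growing teeth has these properties, because $1/(1+\varepsilon)>1-\varepsilon$.

Put $v=z(H)^{p-1}$ and $\tau=1/(p(1+p\varepsilon))$. Since $z'^2\le\varepsilon z$,
$$\Delta v^m=pv\Big(z'+H'^2\big(z''+(p-1)z'^2/z\big)\Big)\le v/\tau.$$
Hence $\mu=v-\tau\Delta v^m$ is nonnegative and radial, and $\tau^*(\mu)\ge\tau$.

The radial function $P_\mu+\tau v^m$ has Laplacian $v\ge0$, so it is nondecreasing. Comparing the spheres $\{H=s_j\}$ and $\{H=a_j\}$ shows that $P_\mu\ge\tau(z(s_j)^p-b^p)$ on the latter. Thus $L(\mu)\ge\tau(1-\varepsilon)^p$. By Theorem 2(c) and (2), both $T^*$ and $\tau^*$ are finite, and
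$$\frac{T^*}{\tau^*}\le c_m\tau^{-m}(1-\varepsilon)^{-m}\longrightarrow\frac1{m-1}\quad\text{as }\varepsilon\to0.\qquad∎$$

## 7. Proof of Theorem 3

### (a) Uniqueness

We may assume $T<\infty$. Let $u$ and $v$ be solutions with the same datum that satisfy (3), and put $Z(t)=\int_0^t(u^m-v^m)$. Then $\Delta Z=u-v$. Since $Z_t$ and $\Delta Z$ are locally bounded, $Z$ is continuous. Moreover $Z(0)=0$ and
$$Z_t=a\Delta Z,\qquad0\le a\le m\rho\,\omega(\rho),\qquad|Z|\le2T(\rho\,\omega(\rho))^p.$$

Let $q=4p+4$. By (H), there is $\Lambda>0$ with $\Delta\rho^q\le\Lambda\rho^{q-1}$ weakly. Define
$$\mathcal M(R,t)=\sup_{\{\rho\le R\}}|Z(\cdot,t)|,\qquad\delta(R)=\begin{cases}\dfrac{\log R}{m\Lambda\,\omega(R)}&\text{if }\omega(R)\le R,\\[1ex]0&\text{otherwise.}\end{cases}$$
We claim that, for large $R$ and $0\le t-s\le\delta(R)$,
$$\mathcal M(\sqrt R,t)\le\mathcal M(R,s)+2^{q+1}T/R.\tag{10}$$

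This is trivial if $\delta(R)=0$. Otherwise choose a smooth open set $\Omega$ with $\{\rho\le R/2\}\subset\Omega\Subset\{\rho<R\}$. Solve $\Delta B=\Lambda B/\rho$ in $\Omega$, with $B=1$ on $\partial\Omega$. The weak maximum principle gives $0\le B\le(2\rho/R)^q$.

In $\Omega$ we have $a\Delta B\le m\Lambda\omega(R)B$ and $|Z|\le2TR^{2p}$. Lemma 5, applied in each component of $\Omega$ and for each sign of $Z$, gives
$$|Z(\cdot,t)|\le\mathcal M(R,s)+2TR^{2p}e^{m\Lambda\omega(R)(t-s)}B.$$
On $\{\rho\le\sqrt R\}$, the last term is at most $2^{q+1}TR^{2p+1-q/2}$. This proves (10).

Let $R_i=2^{2^i}$. Since $\omega$ is nondecreasing,
$$\sum_i\frac{\log R_i}{\omega(R_i)}\ge\sum_i\int_{R_i}^{R_{i+1}}\frac{ds}{s\,\omega(s)}=\infty.$$
The terms with $\omega(R_i)>R_i$ have a finite sum. Hence $\sum_i\delta(R_i)=\infty$.

Given $t$ and a large $j$, put $t_j=t$ and $t_{i+1}=(t_i-\delta(R_{i+1}))_+$. This sequence reaches $0$ in finitely many steps. Iterating (10) gives
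$$\mathcal M(R_j,t)\le2^{q+1}T\sum_{i>j}R_i^{-1}.$$
Letting $j\to\infty$ gives $Z=0$, so $u=v$.

For the existence assertion, suppose $|u_0|\le\ell(H+b)^{p-1}$, with $b$ as in (7). Then
$$\bar u=\ell\,(1-m\kappa'\ell^{m-1}t)^{1-p}(H+b)^{p-1}$$
is a weak supersolution. As in [GMP], the Dirichlet solutions on $\Omega_n\uparrow M$ with datum $u_0$ lie between $-\bar u$ and $\bar u$. Lemma 6 gives a solution with $|u|\le\bar u$.

### (b) Sharpness

Let $G$ be the Green operator of $\mathbb H^N$. We will construct a positive harmonic function $h$ with
$$h\le(\rho\,\omega(\rho))^p,\qquad G(h^{1/m})(o)<\infty.\tag{11}$$

Assume first that such an $h$ is given. Let $u_n$ solve the equation in $B_n$ with zero initial datum and $u_n^m=h$ on $\partial B_n$. By comparison, $0\le u_n\le h^{1/m}$. Therefore
$$\int_0^tu_n^m=th-G_{B_n}u_n(t)\ge th-G(h^{1/m}).$$
By Lemma 6, a subsequence converges to a solution $u$ with zero datum that satisfies (3) and the same lower bound. A Green potential has no positive harmonic minorant. Hence $u$ does not vanish identically on any interval $(0,t)$.

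It remains to construct $h$. Use the ball model and put $d=N-1$. The shells
$$A_n=\{2^{-n-1}<1-|x|\le2^{-n}\},\qquad n\ge0,$$
have bounded hyperbolic width, and $\rho\ge1+c_0n$ on $A_n$ for some $c_0>0$. Put $\Theta_j=(1+c_0j)\,\omega(1+c_0j)$. By hypothesis, $\sum_j1/\Theta_j<\infty$.

Define $g_0=1$. For $j\ge1$, let $g_j=2g_{j-1}$ if $2g_{j-1}\le\Theta_j^p$, and let $g_j=g_{j-1}$ otherwise. Then $g_j\le\Theta_j^p$ and
$$g_j^{-1/p}\le2^{-1/p}g_{j-1}^{-1/p}+2^{1/p}/\Theta_j.$$
Hence $\sum_jg_j^{-1/p}<\infty$.

Take a random point of $[0,1]^d$ whose binary digits are independent and fair, except that the $j$th digit of the first coordinate is $0$ whenever $g_j=2g_{j-1}$. Its law is carried by $2^{jd}/g_j$ dyadic cubes of side $2^{-j}$, each of mass $2^{-jd}g_j$. Transfer this law to a measure $\nu$ on $\mathbb S^d$ by a bi-Lipschitz embedding. Then
$$\nu_j(\xi):=2^{jd}\,\nu\{\eta:|\eta-\xi|\le2^{1-j}\}$$
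is at most $Cg_j$, and it vanishes outside a set of area at most $C/g_j$.

Let $h$ be the Poisson integral
$$h(x)=\int\Big(\frac{1-|x|^2}{|x-\eta|^2}\Big)^d\,d\nu(\eta).$$
For $x=|x|\xi\in A_n$, we have $|x-\eta|\ge c\max(2^{-n},|\xi-\eta|)$. A dyadic decomposition in $|\xi-\eta|$ gives
$$h(x)\le C\sum_{j=0}^n2^{-(n-j)d}\nu_j(\xi)\le Cg_n\le C(\rho\,\omega(\rho))^p.$$
By subadditivity of $s\mapsto s^{1/m}$ and the identity $1/m-1=-1/p$,
$$\int_{\mathbb S^d}h(|x|\xi)^{1/m}\,d\xi\le C\sum_{j=0}^n2^{-(n-j)d/m}g_j^{-1/p}.$$
The Green kernel satisfies $G(o,x)\,|\partial B_{r(x)}|\le1/d$. Summing over the shells gives
$$G(h^{1/m})(o)\le C\sum_jg_j^{-1/p}<\infty.$$
A small multiple of $h$ satisfies (11). ∎
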